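\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sq}{\mathord{/\!\!/}}
\def\coP{\reflectbox{$\mathbb{P}$}}
\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}\def\L{\mathbb{L}}\def\bE{\mathbb{E}}
\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}\def\U{\mathcal{U}}\def\G{\mathcal{G}}
\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\Ell{\mathcal{E}\ell\ell}
\def\Sym{\mathsf{Sym}}\def\Map{\mathsf{Map}}\def\Lat{\mathsf{Lat}}
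\def\Bord{\mathsf{Bord}_{\mathrm{c}}}
\def\Iso{\mathrm{Iso}}\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\K{\mathrm{K}}\def\Ch{\mathrm{Ch}}\def\Str{\mathrm{Str}}
\def\pr{\mathrm{pr}}\def\ev{\mathrm{ev}}\def\vol{\mathrm{vol}}
\def\can{\mathrm{can}}\def\pt{\mathrm{pt}}\def\un{\underline{n}}

\begin{document}

\title{Geometric power operations via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Berwick-Evans, and Stapleton constructed power operations on geometric field theories restricted to closed bordisms, and computed them in complexified equivariant $\K$-theory and elliptic cohomology. We give a short proof of their theorem. When maps to a symmetric power are viewed as covering spaces, the power cooperation becomes a forgetful functor. Its relations then hold by inspection, and its value on super tori is the decomposition of a finite set into orbits.
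\end{abstract}
\maketitle

\section{Introduction}

Operations on a cohomology theory are most transparent when they can be carried out on cocycles. The standard example is the power operation in $\K$-theory, which takes a vector bundle to its external tensor power. In the Stolz--Teichner program~\cite{ST}, field theories of dimensions $1|1$ and $2|1$ are expected to serve as cocycles for $\K$-theory and elliptic cohomology, so they too should have powers. Barthel, Berwick-Evans, and Stapleton~\cite{BBS} constructed these on closed bordisms. In outline, their result is the following.

\begin{thm*}
Partition functions of geometric field theories carry consistent power operations. These induce power operations on complexified equivariant $\K$-theory in dimension $1|1$, and on complexified equivariant elliptic cohomology in dimension $2|1$.
\end{thm*}

Our aim is a short proof of the precise form of this result, which consists of Theorems A, B, and C below. In~\cite{BBS} the relations among the operations are proved by pasting $2$-pullback squares. The formula on tori is obtained by translating a pull-push construction into functors of Lie groupoids, together with a calculation in a wreath product. We replace these arguments by two observations. First, a map $T\to\X^n\sq\Sigma_n$ is a diagram $T\leftarrow\widetilde T\to\X$, and the power cooperation forgets $T$. Second, the tori in question and all their covers come from a single construction on finite sets with commuting actions of $\Z^d$ and $G$. Both composites in Theorem~B are values of this construction, on a set and on its orbits. The resulting formula handles dimensions $1|1$ and $2|1$, and the Adams operations, at once.

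Both observations have antecedents. The first underlies the transfer of Kahn and Priddy~\cite{KP}, and appears for algebraic stacks in~\cite[\S5]{Rydh}. A remark closing~\cite[\S2.3]{BBS} points out that the relations can be checked on $S$-points, and sketches one case. The second observation is an adaptation to families of super tori of an argument of Tamanoi~\cite[\S2]{Tamanoi}. He used the automorphisms and the orbits of $G\times\un$ to decompose spaces of maps into symmetric orbifolds, explaining the product formula of~\cite{DMVV}. Ganter~\cite{Ganter} likewise obtains elliptic operations from covers of tori. The atlas and the cocycle models are those of~\cite{BBS,BE}, and we reprove what we need about them. Grady and Pavlov~\cite{GP} have carried the pull-push construction over to extended bordism categories, which we do not consider. From~\cite{BBS} we take definitions only.

\subsection*{Power cooperations on closed bordisms}
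Fix a model geometry, and let $\Bord(\X)$ be the symmetric monoidal stack of closed bordisms over a stack $\X$. Write $\Sym^n\X=\X^n\sq\Sigma_n$. There are standard maps
\begin{align*}
\iota&\colon\X^n\to\Sym^n\X, &
\alpha&\colon\Sym^j\X\times\Sym^k\X\to\Sym^{j+k}\X,\\
\beta&\colon\Sym^j\Sym^k\X\to\Sym^{jk}\X, &
\delta_k&\colon\Sym^k(\X\times\Y)\to\Sym^k\X\times\Sym^k\Y.
\end{align*}
The first is the quotient map. The others come from $\Sigma_j\times\Sigma_k\subset\Sigma_{j+k}$, from $\Sigma_k\wr\Sigma_j\subset\Sigma_{jk}$, and from the diagonal of $\Sigma_k$. A lower star denotes postcomposition, and $\can=(\pr_{1*},\pr_{2*})$. The identities below are dual to those of~\cite[VIII.1.1]{BMMS}.

\begin{thma}
The power cooperation $\coP_n\colon\Bord(\Sym^n\X)\to\Bord(\X)$ is a symmetric monoidal map of stacks, natural in $\X$. There are natural isomorphisms
\begin{enumerate}
\item $\coP_n\circ\iota_*\cong\pr_{1*}\sqcup\dots\sqcup\pr_{n*}$;
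\item $\coP_{j+k}\circ\alpha_*\cong(\coP_j\circ\pr_{1*})\sqcup(\coP_k\circ\pr_{2*})$;
\item $\coP_{jk}\circ\beta_*\cong\coP_k\circ\coP_j$;
\item $\can\circ\coP_k\cong(\coP_k\times\coP_k)\circ\can\circ\delta_{k*}$.
\end{enumerate}
\end{thma}

\subsection*{Computing power cooperations on super tori}
Suppose that the model space is $\R^{d|\delta}$ and that the isometry group contains the group $\bE^d$ of even translations. Let $\cL_0(\X)\subset\Bord(\X)$ be the stack of super tori whose map to $\X$ is constant in the even directions.

\begin{thmb}
Let a finite group $G$ act on a manifold $X$. There is an explicit atlas $\U(X\sq G)\to\cL_0(X\sq G)$ and an explicit map $\widetilde{\coP}_n$, given in~\eqref{eq:lift}, for which the following square $2$-commutes:
\[
\xymatrix{
\U(X^n\sq G\wr\Sigma_n)\ar[r]^-{\widetilde{\coP}_n}\ar[d]&\coprod_{r\le n}\U(X\sq G)^r\ar[d]\\
\cL_0(X^n\sq G\wr\Sigma_n)\ar[r]^-{\coP_n}&\coprod_{r\le n}\Sym^r\cL_0(X\sq G).}
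\]
\end{thmb}

The square needs no further assumption. For $\U$ to be an atlas, $\bE^d$ is taken to be normal in the isometry group. This is used tacitly in~\cite{BBS} and holds in all the examples there. Remark~\ref{rmk:normal} shows that the assertion is false without it.

\subsection*{Comparing with power operations in cohomology}
Precomposition with $\coP_n$ defines the geometric power operation $\P_n$ on functions.

\begin{thmc}
Let $X$ be a compact $G$-manifold, and use the rigid conformal geometries.
\begin{enumerate}
\item In dimension $1|1$, $\P_n$ induces an operation $\C\otimes\K_G(X)\to\C\otimes\K_{G\wr\Sigma_n}(X^n)$. The equivariant Chern character intertwines it with the classical power operation, both on cocycles and on classes.
\item In dimension $2|1$, the $\P_n$ induce consistent operations $\Ell_G(X)\to\Ell_{G\wr\Sigma_n}(X^n)$, given by~\eqref{eq:forms}. They specialize to the Adams operations $\Psi^n(\omega)_{g,g'}=n^{\deg/2}\omega_{g^n,g'^n}$.
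\end{enumerate}
\end{thmc}

The parallel with Morava $\mathrm{E}$-theory is read off in Remark~\ref{rmk:E}.

\subsection*{Notation and conventions}
Supermanifolds have complex structure sheaves, as in~\cite{BBS}, and stacks are stacks on supermanifolds. Covers of a supermanifold are the same as covers of its underlying space. Formulas written with points refer to $S$-points. ``Locally'' means locally in $S$, so that $S$ may be assumed contractible. Functions on stacks are even.

Groups act on the left, $X\sq G$ is the quotient stack, and $\un=\{1,\dots,n\}$. For a homomorphism $h$ into $G$, let $X^h$ be the fixed submanifold of its image. A map from a supermanifold to $X$ that is fixed by this image factors through $X^h$, as one sees by linearizing the action. The operator $c^{\deg/2}$ multiplies $2j$-forms by $c^j$.

\section{Geometric power cooperations}

\subsection{Constructing the cooperations}
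A model geometry is a supermanifold $\M$ with an action of a super Lie group $\Iso$. An $S$-family with $\M$-structure is a submersion $T\to S$ with charts in $S\times\M$, glued by a cocycle of local $S$-points of $\Iso$. An isometry is an isomorphism over $S$ together with compatible local $S$-points of $\Iso$ describing it in charts~\cite{ST}. Charts pull back to any cover of $T$.

The $S$-points of $\Bord(\X)$ are the proper families $T\to S$ with $\M$-structure and a map $T\to\X$. The monoidal structure is disjoint union. The power cooperation of~\cite{BBS} is defined by the span
\begin{equation}\label{eq:span}
\Sym^n\X\xleftarrow{\ \pi\ }(\X^n\times\un)\sq\Sigma_n\xrightarrow{\ \ev\ }\X.
\end{equation}
It pulls the cover $\pi$ back to $T$ and composes with $\ev$.

\begin{lem}\label{lem:cover}
Pulling back~\eqref{eq:span} is an equivalence from the groupoid of maps $T\to\Sym^n\X$ to the groupoid of diagrams $T\leftarrow\widetilde T\to\X$ in which $\widetilde T\to T$ is an $n$-sheeted cover.
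\end{lem}

\begin{proof}
A map $T\to\Sym^n\X$ is a principal $\Sigma_n$-bundle $Q\to T$ with an equivariant map $Q\to\X^n$. The pullback of $\pi$ is $\widetilde T=(Q\times\un)/\Sigma_n$. The functor $Q\mapsto\widetilde T$ is an equivalence from principal bundles to $n$-sheeted covers, whose inverse forms the bundle of orderings of the fibers. Evaluation identifies equivariant maps $Q\to\X^n$ with invariant maps $Q\times\un\to\X$. By descent these are the maps $\widetilde T\to\X$.
\end{proof}

In these terms the cooperation is the forgetful functor
\begin{equation}\label{eq:forget}
\coP_n\colon\ (S\leftarrow T\leftarrow\widetilde T\to\X)\ \longmapsto\ (S\leftarrow\widetilde T\to\X).
\end{equation}

\subsection{Relations among the cooperations}

\begin{proof}[Proof of Theorem A]
A finite cover of a proper family is proper, and~\eqref{eq:forget} commutes with base change in $S$ and with maps of $\X$. A cover of $T\sqcup T'$ is the disjoint union of its two restrictions, and a cover of $\emptyset$ is empty. This makes $\coP_n$ symmetric monoidal: the coherence diagrams commute because each arrow in them is the identity on summands.

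Under Lemma~\ref{lem:cover}, the four standard maps act as follows.
\begin{enumerate}
\item $\iota$ sends $n$ maps $T\to\X$ to the trivial cover with the $i$th map on the $i$th sheet.
\item $\alpha$ sends two covers $T_1,T_2$ of $T$, with their maps to $\X$, to $T_1\sqcup T_2$.
\item $\beta$ sends a tower $T\leftarrow T_1\leftarrow T_2\to\X$ to $T\leftarrow T_2\to\X$.
\item $\delta_k$ sends a cover $\widetilde T\to\X\times\Y$ to the pair $\widetilde T\to\X$, $\widetilde T\to\Y$.
\end{enumerate}
On trivial covers and their isomorphisms these are the definitions. Indeed, $\Sigma_j\times\Sigma_k$ is the symmetry group of the decomposition $\underline j\sqcup\underline k$, and $\Sigma_k\wr\Sigma_j$ is that of the projection $\underline j\times\underline k\to\underline j$. The general case follows by descent.

Now apply~\eqref{eq:forget}. Both sides of (1) give $T\times\un$, both sides of (2) give $T_1\sqcup T_2$, both sides of (3) give $T_2$, and both sides of (4) give the pair $\widetilde T\to\X$, $\widetilde T\to\Y$.
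\end{proof}

\subsection{Geometric power operations}
A function $f$ on $\Bord(\X)$ assigns an element of $C^\infty(S)$ to each isomorphism class of $S$-points, naturally in $S$. It is \emph{multiplicative} if $f(T\sqcup T')=f(T)f(T')$ and $f(\emptyset)=1$. A field theory restricts to such a function on closed bordisms.

By Theorem~A, if $f$ is multiplicative then so is $\P_nf=f\circ\coP_n$, and
\begin{equation}\label{eq:consistent}
\begin{aligned}
\iota^*\P_nf&=f^{\boxtimes n},&\alpha^*\P_{j+k}f&=\P_jf\boxtimes\P_kf,\\
\beta^*\P_{jk}f&=\P_j\P_kf,\quad&\delta_k^*(\P_kf\boxtimes\P_kf')&=\P_k(f\boxtimes f').
\end{aligned}
\end{equation}
Here $f\boxtimes f'=(f\circ\pr_{1*})(f'\circ\pr_{2*})$. Natural operations satisfying~\eqref{eq:consistent} are called \emph{consistent}.

\section{Computing the cooperations using an atlas}

\subsection{Super tori over $X\sq G$}
From now on $\M=\R^{d|\delta}$ and $\bE^d\subset\Iso$. Put $\L=\Z^d$, and let $\Lat$ be the manifold of oriented bases of $\R^d$, viewed as homomorphisms $\Lambda\colon\L\to\bE^d$. Let
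\[
p\colon Z=S\times\R^{d|\delta}\longrightarrow Z_0=S\times\R^{0|\delta}
\]
be the projection. Each $\Lambda\in\Lat(S)$ makes $\L$ act on $Z$, with quotient a family of super tori $T_\Lambda$. The group $\L$ acts trivially on $Z_0$. The full substack $\cL_0(\X)\subset\Bord(\X)$ consists of the objects that are locally isomorphic to a composite $T_\Lambda\to Z_0\sq\L\to\X$.

By Lemma~\ref{lem:cover}, an $S$-point of $\Sym^r\cL_0(\X)$ is a family of tori over an $r$-sheeted cover $S'$ of $S$. It can be regarded as a family over $S$, and $S'$ is recovered as the space of components of the fibers. So $\coprod_r\Sym^r\cL_0(\X)$ is the full substack of $\Bord(\X)$ on the objects that are locally finite disjoint unions of objects of $\cL_0(\X)$.

A map $T\to X\sq G$ is a principal $G$-bundle over $T$ with an equivariant map to $X$. All the examples we need arise in one way.

\begin{defn}\label{defn:main}
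Let $\Lambda\in\Lat(S)$, let $F$ be a finite $(\L\times G)$-set on which $G$ acts freely, and let $\xi\colon Z_0\times F\to X$ be $\L$-invariant and $G$-equivariant. Define $\langle\Lambda,F,\xi\rangle\in\Bord(X\sq G)(S)$ to be
\[
(Z\times F/G)/\L\longleftarrow(Z\times F)/\L\longrightarrow X,\qquad[z,y]\mapsto\xi(pz,y).
\]
\end{defn}

For a homomorphism $h\colon\L\to G$, let $G_h$ be the left $G$-set $G$, with $\lambda\in\L$ acting by $a\mapsto ah(\lambda)^{-1}$. The stabilizer of $e\in G_h$ is the graph of $h$. So for $F=G_h$, the map $\xi$ amounts to its value at $e$, which is a map $Z_0\to X^h$. In this case we write $\langle\Lambda,h,\xi\rangle$. This defines the map in Theorem~B:
\begin{equation}\label{eq:atlas}
\U(X\sq G)=\Lat\times\coprod_{h\colon\L\to G}\Map(\R^{0|\delta},X^h)\longrightarrow\cL_0(X\sq G),\qquad u\mapsto\langle u\rangle.
\end{equation}

For general $F$, choose representatives $y_1,\dots,y_r$ of the $(\L\times G)$-orbits. Let $\L_k\subset\L$ be the stabilizer of $Gy_k\in F/G$, and choose an integer matrix $M_k$ of positive determinant with $M_k\L=\L_k$. Since $G$ acts freely, the stabilizer of $y_k$ is the graph of a homomorphism $\L_k\to G$. Let $h_k\colon\L\to G$ be its composite with $M_k$, so that
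\[
(M_k\lambda,h_k(\lambda))\cdot y_k=y_k.
\]
Finally put $\xi_k=\xi(-,y_k)$.

\begin{lem}\label{lem:orbits}
The assignment $\xi\mapsto(\xi_k)$ is a bijection from the maps $\xi$ of Definition~\ref{defn:main} to tuples of maps $Z_0\to X^{h_k}$. Moreover, naturally in $S$,
\[
\langle\Lambda,F,\xi\rangle\cong\coprod_{k=1}^r\langle\Lambda M_k,h_k,\xi_k\rangle.
\]
\end{lem}

\begin{proof}
An equivariant map out of an orbit is the same as a point fixed by the stabilizer, which is the first claim. Definition~\ref{defn:main} takes disjoint unions of sets to disjoint unions, so for the second claim we may assume that $F$ is the orbit of $y_k$. Then $F$ is the disjoint union of the translates of $Gy_k$, indexed by $\L/\L_k$. Hence
\[
(Z\times F)/\L\cong(Z\times Gy_k)/\L_k.
\]
The bijection $G_{h_k}\to Gy_k$, $a\mapsto ay_k$, carries the action of $\lambda$ to that of $M_k\lambda$. It therefore identifies the right side with the bundle of $\langle\Lambda M_k,h_k,\xi_k\rangle$. These identifications are $G$-equivariant and commute with the maps to $X$. They are induced by the identity of $Z$, so they cover isometries.
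\end{proof}

\subsection{Lifting the cooperation}
Let $F=G\times\un$ and $W=G\wr\Sigma_n$. Following~\cite{Tamanoi}, we identify
\[
W=\mathrm{Aut}_G(F),\qquad X^n=\Map_G(F,X).
\]
Here $w=(g_1,\dots,g_n;\sigma)$ acts by $(a,i)\mapsto(ag_{\sigma i}^{-1},\sigma i)$, and $x\in X^n$ is the map $(a,i)\mapsto ax_i$. Precomposition with $w^{-1}$ is then the usual action, $(wx)_i=g_ix_{\sigma^{-1}i}$.

An $n$-sheeted cover carrying a principal $G$-bundle is a bundle of $G$-sets with fiber $F$, and so has structure group $W$. This is the equivalence $X^n\sq W\simeq\Sym^n(X\sq G)$. In the terms of Lemma~\ref{lem:cover}, it sends a principal $W$-bundle $Q\to T$ with an equivariant map $\chi\colon Q\to\Map_G(F,X)$ to
\begin{equation}\label{eq:assoc}
T\longleftarrow(Q\times\un)/W\longleftarrow(Q\times F)/W\longrightarrow X,\qquad[q,y]\mapsto\chi(q)(y).
\end{equation}

\begin{proof}[Proof of Theorem B: the square]
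Let $(\Lambda,h,\xi)$ be a point of $\U(X^n\sq W)$. The homomorphism $h\colon\L\to W$ makes $F$ into an $(\L\times G)$-set. The map $\xi\colon Z_0\to\Map_G(F,X)^h$ is then an $\L$-invariant, $G$-equivariant map $Z_0\times F\to X$. The $W$-bundle of $\langle\Lambda,h,\xi\rangle$ is $Q=(Z\times W_h)/\L$, so $(Q\times F)/W=(Z\times F)/\L$. By~\eqref{eq:forget} and~\eqref{eq:assoc},
\[
\coP_n\langle\Lambda,h,\xi\rangle\cong\langle\Lambda,F,\xi\rangle.
\]
For each $h$, choose a point $i_k$ in each $\L$-orbit $I_k\subset\un$, put $y_k=(e,i_k)$, and choose the matrices $M_k$. Lemma~\ref{lem:orbits} now says that the square $2$-commutes, with
\begin{equation}\label{eq:lift}
\widetilde{\coP}_n(\Lambda,h,\xi)=(\Lambda M_k,h_k,\xi_k)_{1\le k\le r}.
\end{equation}
The bottom arrow lands in the stated substack because~\eqref{eq:atlas} is locally surjective, by Proposition~\ref{prop:pres}(1) below.
\end{proof}

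Explicitly, $\det M_k=|I_k|$, the element $h_k(\lambda)$ is the $i_k$th $G$-coordinate of $h(M_k\lambda)$, and $\xi_k=\pr_{i_k}\circ\xi$. The first claim of Lemma~\ref{lem:orbits} says that the projections $\pr_{i_k}$ identify $(X^n)^h$ with $\prod_kX^{h_k}$.

\subsection{The atlas}
When $\bE^d$ is normal in $\Iso$, each $\varphi\in\Iso(S)$ conjugates lattices to lattices and descends to an automorphism $\varphi_0$ of $Z_0$. In that case let $\G\subset\Iso\times\GL_d(\Z)\times G$ be the open subgroup of triples $(\varphi,\gamma,g)$ in which $\varphi$ and $\gamma$ both preserve or both reverse orientation. It acts on $\U=\U(X\sq G)$ by
\[
(\varphi,\gamma,g)\cdot(\Lambda,h,\xi)=\big(\varphi\Lambda\varphi^{-1}\circ\gamma^{-1},\ ghg^{-1}\circ\gamma^{-1},\ g\circ\xi\circ\varphi_0^{-1}\big).
\]

\begin{prop}\label{prop:pres}
Let $S$ be contractible.
\begin{enumerate}
\item Every composite $T_\Lambda\to Z_0\sq\L\to X\sq G$ is isomorphic to some $\langle\Lambda,h,\xi\rangle$.
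\item Suppose $\bE^d$ is normal, and let $u=(\Lambda,h,\xi)$ and $u'$ be $S$-points of $\U$. Isomorphisms $\langle u\rangle\to\langle u'\rangle$ correspond to elements of $\G(S)$ taking $u$ to $u'$, modulo right multiplication by the elements $(\Lambda(\lambda),1,h(\lambda))$, $\lambda\in\L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A map $Z_0\sq\L\to X\sq G$ is an $\L$-equivariant principal $G$-bundle over $Z_0$ with an $\L$-invariant $G$-map to $X$. Since $Z_0$ is contractible, the bundle is $Z_0\times G_h$ for some $h$.

(2) Write $u'=(\Lambda',h',\xi')$. Since $Z$ is simply connected, an isomorphism lifts to an automorphism $(z,a)\mapsto(\varphi z,ag^{-1})$ of $Z\times G$, with $g\in G$ and $\varphi$ an isometry. The fibers of $Z\to S$ are connected, so $\varphi\in\Iso(S)$. The lift is unique up to precomposition with the action of some $\lambda$, which replaces $(\varphi,g)$ by $(\varphi\Lambda(\lambda),gh(\lambda))$. Conversely, such an automorphism descends to an isomorphism over $X$ exactly when there is a $\gamma\in\GL_d(\Z)$, necessarily unique, with
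\[
\varphi\Lambda(\lambda)\varphi^{-1}=\Lambda'(\gamma\lambda),\qquad gh(\lambda)g^{-1}=h'(\gamma\lambda),\qquad g\circ\xi=\xi'\circ\varphi_0
\]
for all $\lambda$. As both lattices are oriented, this says that $(\varphi,\gamma,g)$ lies in $\G(S)$ and takes $u$ to $u'$.
\end{proof}

\begin{proof}[Proof of Theorem B: the atlas]
We must show that the pullback of~\eqref{eq:atlas} along any $S\to\cL_0(X\sq G)$ is a supermanifold that submerses onto $S$. The question is local, so by (1) we may assume that the given map is $\langle u\rangle$. By (2) the pullback is $(S\times\G)/\L$. The action is free and properly discontinuous, because $\Lambda$ is a family of lattices in $\bE^d$, and $\bE^d$ is closed in $\Iso$ since it acts properly on $\R^d$. The quotient is therefore a supermanifold, and it submerses onto $S$.

The right vertical map in Theorem~B is an atlas as well, since $\cL_0^r\to\Sym^r\cL_0$ is a finite cover.
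\end{proof}

\begin{rmk}\label{rmk:normal}
Normality cannot be dropped. Take $X=\pt$, $G=1$, and the group of maps
\[
(x,y)\mapsto(x+s,\ y+t+a\cos x+b\sin x)
\]
of $\R^2$. If the first coordinates of $\Lambda$ lie in $2\pi\Z$, the whole group centralizes $\Lambda$. Otherwise only translations conjugate $\Lambda$ into $\bE^2$. Thus the fibers of $\U\times_{\cL_0}\U\to\U$ have dimension $4$ at some points and dimension $2$ on a dense set, which is impossible for a submersion.
\end{rmk}

\begin{rmk}
The sheaf $\U$ is a supermanifold for $\delta\le1$. It is one for every $\delta$ if real structure sheaves are used, and the proofs above then apply verbatim. With complex structure sheaves and $\delta\ge2$, the mapping object in~\eqref{eq:atlas} has to be read as a sheaf, and ``atlas'' refers to the property of the map just proved.
\end{rmk}

\subsection{Power operations and Adams operations on tori}
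Assume that $\bE^d$ is normal. By Proposition~\ref{prop:pres}, functions on $\cL_0(X\sq G)$ are the $\G$-invariant functions on $\U$. Each extends uniquely to a multiplicative function on disjoint unions of tori. By Theorem~B these unions are preserved by $\coP_n$. So the operations $\P_n$ act on functions on $\cL_0$, compatibly with restriction from $\Bord$, and still satisfy~\eqref{eq:consistent}. They are given by
\begin{equation}\label{eq:power}
\P_nf(\Lambda,h,\xi)=\prod_kf(\Lambda M_k,h_k,\xi_k).
\end{equation}

The \emph{Adams operation} evaluates $f$ on the cover $T_{n\Lambda}\to T_\Lambda$. That is,
\[
\Psi^nf(\Lambda,h,\xi)=f(n\Lambda,h^n,\xi),\qquad h^n(\lambda)=h(n\lambda),
\]
and this function is again $\G$-invariant. It is a specialization of $\P_{n^d}$. Let $t\colon\L\to\Sigma_{n^d}$ be the translation action on $\L/n\L$, consider $(h,t)\colon\L\to G\times\Sigma_{n^d}\subset G\wr\Sigma_{n^d}$, and let $\Delta\colon X\to X^{n^d}$ be the diagonal. There is a single orbit, for which we may take $M_1=n\cdot\mathrm{id}$. Then~\eqref{eq:power} gives
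\begin{equation}\label{eq:adams}
\Psi^nf(\Lambda,h,\xi)=\P_{n^d}f(\Lambda,(h,t),\Delta\circ\xi).
\end{equation}

\section{The total power operation on differential forms}

\subsection{The geometric model}
Let $\delta=1$ and $d\in\{1,2\}$, and let $X$ be compact. The rigid conformal geometries have isometry groups $\bE^{1|1}\rtimes\R^\times$ and $\bE^{2|1}\rtimes\C^\times$. Here $\bE^{d|1}$ is $\R^{d|1}$ acting on itself on the left, with products and dilations
\begin{align*}
(t,\theta)(t',\theta')&=(t+t'+\theta\theta',\theta+\theta'),&\mu(t,\theta)&=(\mu^2t,\mu\theta),\\
(z,\bar z,\theta)(z',\bar z',\theta')&=(z+z',\bar z+\bar z'+\theta\theta',\theta+\theta'),&\mu(z,\bar z,\theta)&=(\mu^2z,\bar\mu^2\bar z,\bar\mu\theta).
\end{align*}
In both cases $\bE^d$ is normal and $\G=\Iso\times\SL_d(\Z)\times G$. The group $\bE^{d|1}$ fixes lattices and acts on $\R^{0|1}$ by translations. The dilation $\mu$ multiplies lattices by $\mu^2$ and $\theta$ by $\bar\mu$.

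For a manifold $Y$, write a map $\R^{0|1}\to Y$ in coordinates as $x+\theta\psi$ and identify $\psi^i$ with $dx^i$. This gives a natural isomorphism $C^\infty(\Map(\R^{0|1},Y))\cong\Omega^\bullet(Y)$. Under it, translations of $\R^{0|1}$ are generated by the de Rham differential, and $\theta\mapsto c\theta$ multiplies $i$-forms by $c^i$; see~\cite{HKST}. So a function on $\U$ is a tuple of forms on the manifolds $X^h$, depending smoothly on $\Lambda$. Put $\vol(\Lambda)=\det\Lambda$.

\begin{prop}[cf.~\cite{BE}]\label{prop:functions}
The functions on $\cL_0(X\sq G)$ are the tuples $\vol^{\deg/2}\omega$, where $\omega=(\omega_h)$ is a $G\times\SL_d(\Z)$-invariant tuple of closed even forms satisfying the following condition.
\begin{itemize}
\item For $d=1$, $\omega$ is independent of $\Lambda$.
\item For $d=2$, the part of degree $2j$ has weight $j$, that is, $\omega(\nu\Lambda)=\nu^{-j}\omega(\Lambda)$ for $\nu\in\C^\times$.
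\end{itemize}
\end{prop}

\begin{proof}
We compute the $\G$-invariant functions $f$ on $\U$. Invariance under $\bE^{d|1}$ says that $f$ is closed. Invariance under dilations says that the part of degree $i$ satisfies $f(\mu^2\Lambda)=\bar\mu^if(\Lambda)$. Taking $\mu=-1$ shows that the odd parts vanish. For $i=2j$ and $\nu=\mu^2$, the condition is $f(\nu\Lambda)=\bar\nu^jf(\Lambda)$. Now $\vol(\nu\Lambda)$ is $\nu\vol(\Lambda)$ for $d=1$ and $\nu\bar\nu\vol(\Lambda)$ for $d=2$. So the condition is equivalent to the stated one on $\omega=\vol^{-j}f$. Finally, $\vol$ is invariant under $G\times\SL_d(\Z)$.
\end{proof}

\subsection{Computing the total geometric power operation}
Write $(M^*\omega)(\Lambda)=\omega(\Lambda M)$.

\begin{thm}\label{thm:forms}
Under the identification of Proposition~\ref{prop:functions}, for $d=1$ and $d=2$,
\begin{equation}\label{eq:forms}
\P_n(\omega)_h=\prod_k\det(M_k)^{\deg/2}\,M_k^*\,\pr_{i_k}^*\,\omega_{h_k},
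\end{equation}
and $\Psi^n(\omega)_h=n^{\deg/2}\,\omega_{h^n}|_{X^h}$.
\end{thm}

\begin{proof}
Substitute $f=\vol^{\deg/2}\omega$ in~\eqref{eq:power} and use $\vol(\Lambda M_k)=\det(M_k)\vol(\Lambda)$. By~\eqref{eq:adams}, the Adams operation is the case of a single matrix $M=n\cdot\mathrm{id}$. On $2j$-forms, $\det(M)^j=n^{dj}$ and $M^*$ is multiplication by $n^{-(d-1)j}$. The product of these is $n^j$.
\end{proof}

The right side of~\eqref{eq:forms} is a product of pullbacks of closed forms. Its de Rham class therefore depends only on the classes of the $\omega_{h_k}$.

\section{Power operations in complexified K-theory}

Let $d=1$, and identify $h$ with $h(1)$. For $w=(g_1,\dots,g_n;\sigma)$, the orbits $I_k$ are the cycles of $\sigma$. Put $m_k=|I_k|$, and let $c_k\in G$ be the $i_k$th coordinate of $w^{m_k}$. Then~\eqref{eq:forms} reads
\begin{equation}\label{eq:K}
\P_n(\omega)_w=\prod_km_k^{\deg/2}\,\pr_{i_k}^*\,\omega_{c_k}.
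\end{equation}

Every class in $\K_G(X)$ is represented by a $\Z/2$-graded $G$-vector bundle $V$, which can be given an invariant even connection $\nabla$. The classical power operation~\cite{Atiyah} sends $V$ to the graded bundle $V^{\boxtimes n}$, on which permutations act with Koszul signs. The equivariant Chern character is $\Ch(V,\nabla)_g=\Str(ge^{\nabla^2})|_{X^g}$. By~\cite[Theorem~2]{AS}, it induces an isomorphism
\[
\C\otimes\K_G(X)\cong\Big(\prod_{g\in G}\mathrm{H}^{\mathrm{even}}(X^g;\C)\Big)^G.
\]

\begin{proof}[Proof of Theorem C(1)]
By averaging over $G$, every invariant class has an invariant representative. So~\eqref{eq:K} defines an operation on $\C\otimes\K_G(X)$. It remains to prove the identity of forms
\[
\Ch(V^{\boxtimes n},\nabla^{\boxtimes n})=\P_n\Ch(V,\nabla).
\]

We use a classical trace identity. Let $A_i\colon V_i\to V_{i+1}$, for $i\in\Z/m$, be even maps with entries in a commutative algebra. Then the induced endomorphism of $V_1\otimes\dots\otimes V_m$ has supertrace $\Str(A_m\cdots A_1)$. Indeed, in homogeneous bases both are sums of the terms $\pm\prod_i(A_i)_{b_{i+1}b_i}$. In a nonzero term all the $b_i$ have the same parity. If they are even, both signs are $+1$. If they are odd, the sign on the tensor product is $(-1)^m(-1)^{m-1}=-1$, as it is in $\Str(A_m\cdots A_1)$.

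Now work over $(X^n)^w$, and let $V_i=\pr_i^*V$ have curvature $R_i$. Since $x_{\sigma i}=g_{\sigma i}x_i$ there, $g_{\sigma i}$ is a connection-preserving isomorphism $V_i\to V_{\sigma i}$. The curvature of $V^{\boxtimes n}=\bigotimes_iV_i$ is $R=\sum_iR_i$. Hence $we^R$ is the endomorphism induced by the maps $A_i=g_{\sigma i}e^{R_i}$, and it is a tensor product over the cycles of $\sigma$. Since $g_{\sigma i}R_i=R_{\sigma i}g_{\sigma i}$, the composite of the $A_i$ around $I_k$, starting at $i_k$, is $c_ke^{m_kR_{i_k}}$. Therefore
\[
\Str(we^R)=\prod_k\Str\big(c_ke^{m_kR_{i_k}}\big)=\prod_km_k^{\deg/2}\,\pr_{i_k}^*\,\Ch(V,\nabla)_{c_k},
\]
which is~\eqref{eq:K}.
\end{proof}

\section{Power operations in equivariant elliptic cohomology}

Let $d=2$. Homomorphisms $h\colon\L\to G$ are commuting pairs $(g,g')$, and lattices are row vectors $(\ell,\ell')\in\C^2$ with $\mathrm{Im}(\ell'/\ell)>0$. Let $\cO_j$ be the space of holomorphic functions $f$ of weight $j$ on $\Lat$ that are invariant under some principal congruence subgroup $\Gamma(N)$ and meromorphic at the cusps. The last condition means that, for each $\gamma\in\SL_2(\Z)$, the function $f((1,\tau)\gamma)$ grows at most exponentially as $\mathrm{Im}\,\tau\to\infty$. Complexified equivariant elliptic cohomology is
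\[
\Ell_G(X)=\bigoplus_j\Big(\prod_{h\colon\L\to G}\mathrm{H}^{2j}(X^h;\C)\otimes\cO_j\Big)^{G\times\SL_2(\Z)}.
\]
No level is imposed in~\cite{BBS}, but the invariants are the same, because $\Gamma(|G|)$ fixes every $h$. The \emph{holomorphic cocycles} are defined by the same expression with closed $2j$-forms in place of $\mathrm{H}^{2j}$. By Proposition~\ref{prop:functions} they are functions on $\cL_0(X\sq G)$.

\begin{proof}[Proof of Theorem C(2)]
We first check that $M^*\cO_j\subset\cO_j$ for every integer matrix $M$ of positive determinant. If $f\in\cO_j$ has level $N$, then $M^*f$ is holomorphic of weight $j$. It has level $N\det M$, since $M^{-1}\Gamma(N\det M)M\subset\Gamma(N)$. Given $\gamma\in\SL_2(\Z)$, column operations give $\gamma M=\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)\gamma'$ with $a,c>0$ and $\gamma'\in\SL_2(\Z)$. Then
\[
(M^*f)((1,\tau)\gamma)=a^{-j}f\big((1,\tfrac{b+c\tau}{a})\gamma'\big)
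\]
has at most exponential growth. By~\eqref{eq:forms}, it follows that $\P_n$ preserves holomorphic cocycles.

Every tuple of closed forms with coefficients in $\cO_j$ has a finite orbit under $G\times\SL_2(\Z)$. Averaging over the orbit shows that every class in $\Ell_G(X)$ is represented by a holomorphic cocycle. We have seen that the class of~\eqref{eq:forms} does not depend on the representative. So $\P_n$ descends to a map $\Ell_G(X)\to\Ell_{G\wr\Sigma_n}(X^n)$.

The stacks in~\eqref{eq:consistent} are global quotients. The maps between them come from homomorphisms and equivariant maps, which act on cocycles by pulling back forms. The relations hold on cocycles, and hence on classes. Finally, the Adams operations are specializations of the power operations by~\eqref{eq:adams}, and they are computed in Theorem~\ref{thm:forms}.
\end{proof}

\begin{rmk}\label{rmk:E}
For $X=\pt$, formula~\eqref{eq:forms} becomes $\P_n(\omega)_h=\prod_kM_k^*\omega_{h_k}$. Replacing $\Z^2$ by $\Z_p^2$ and $\cO_0$ by the Hopkins--Kuhn--Ravenel ring $C_0$ turns this into the formula of Barthel and Stapleton~\cite{BS} for the character of the total power operation in Morava $\mathrm{E}$-theory of height~$2$. As in~\cite{BBS}, this is a comparison of formulas.
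\end{rmk}

\end{document}
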